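\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\def\N{\mathbb N}\def\Z{\mathbb Z}\def\R{\mathbb R}\def\C{\mathbb C}
\def\T{\mathbb T}\def\E{\mathbb E}
\def\M{\mathrm{Mult}}\def\dist{\mathrm{dist}}

\title{Multiplicity of Koopman operators on $L^p$ and on $C(X)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the multiplicities of the composition operator of a strictly ergodic system on the spaces $L^p$ and on $C(X)$, the latter standing for $p=\infty$. The nonempty sets of exponents for which this operator is cyclic are exactly $[1,a)$ with $1<a\le 2$, $[1,a]$ with $1\le a<2$, $[1,\infty)$ and $[1,\infty]$. The skew shift of the two-torus, which has a countable Lebesgue component, is cyclic in $L^p$ for every $p<2$. Every nonatomic ergodic system has a strictly ergodic model of infinite topological multiplicity.
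\end{abstract}

\tableofcontents

\section{Introduction}

Let $U$ be an invertible isometry of a Banach space. Its multiplicity is the least number of vectors whose two-sided orbits span a dense subspace, and $U$ is cyclic when one vector suffices.

An ergodic system $(X,T,\mu)$ gives a whole scale of such isometries, since $U:f\mapsto f\circ T$ acts on $L^p(\mu)$ for all $1\le p<\infty$. We write $\M_p(\mu)$ for the corresponding multiplicity. The number $\M_2(\mu)$ is the maximal spectral multiplicity, a classical invariant \cite{Dan}. Much less is known for other exponents (see the introduction of \cite{KL}). In the 1980s Thouvenot asked whether $U$ is always cyclic on $L^1$. Iwanik proved that $\M_p=\infty$ for all $p>1$ when the entropy is positive \cite{Iw1,Iw2}. Iwanik and de Sam Lazaro proved that for Gaussian systems $\M_p$ is the same for all $p>1$ \cite{IS}. These results leave open whether $\M_p$ is a new invariant or merely the spectral multiplicity.

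When $T$ is a homeomorphism of a compact metric space, the scale ends with $C(X)$. Burguet and Shi \cite{BS} introduced the multiplicity $\M(T)$ of $U$ on this space and called it the topological multiplicity. They showed that it dominates the spectral multiplicity of each ergodic measure, and their lower bounds on $\M(T)$ can all be obtained from invariant measures. It is natural to ask whether invariant measures determine $\M(T)$, as they determine the topological entropy.

In this paper we describe how cyclicity depends on the space. For a strictly ergodic system $(X,T)$ with measure $\mu$, we put $\M_\infty=\M(T)$ and
$$\mathrm{Cyc}(T)=\{p\in[1,\infty]:\ \M_p=1\}.$$

\begin{thmA}
A nonempty set $I\subset[1,\infty]$ is equal to $\mathrm{Cyc}(T)$ for some strictly ergodic system if and only if it is one of the intervals
$$[1,a)\ \ (1<a\le2),\qquad [1,a]\ \ (1\le a<2),\qquad [1,\infty),\qquad [1,\infty].$$
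In each case the system may be chosen with $\M_p=\infty$ for all $p\notin I$.
\end{thmA}

Thus every number in $[1,2]$ is a critical exponent. For instance, some ergodic system is cyclic in $L^1$ and has infinite multiplicity in every $L^p$ with $p>1$. Thouvenot's question concerns the empty set, which we do not discuss. The jump at $2$ is already present in a classical example.

\begin{thmB}
Let $\alpha$ be irrational. The skew shift $(x,y)\mapsto(x+\alpha,y+x)$ of the two-torus has $\M_p=1$ for $1\le p<2$ and $\M_p=\infty$ for $p\ge2$.
\end{thmB}

It follows that $\M_p$ is not a spectral invariant for any $1<p<2$ (Corollary \ref{notspec}). The jump at $\infty$ can be produced in any measurable isomorphism class.

\begin{thmC}
Every ergodic system on a nonatomic standard probability space has a strictly ergodic model $(X,T)$ with $\M(T)=\infty$.
\end{thmC}

In particular there is no variational principle for the topological multiplicity, even for minimal systems whose only invariant measure has discrete spectrum.

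In Section 2, we give a criterion for cyclicity in $L^p$ and a lower bound for $\M_p$. We also check that $\M_p$ is constant on $[2,\infty)$, which gives the necessity in Theorem A.

In Section 3, we prove Theorem B. We also show that every system of finite rank is cyclic in $L^1$.

In Section 4, we realize every critical exponent. The construction combines Bourgain's $\Lambda(q)$ sets \cite{Bou} with a Gaussian version of the method of approximation by conjugation \cite{AK}.

In Section 5, we prove Theorem C and complete the proof of Theorem A. The obstruction comes from patterns of zero density, which no invariant measure detects.

\section{$L^p$ multiplicity, definition and first properties}

We write $\T=\R/\Z$ and $e(\theta)=e^{2\pi i\theta}$. The spaces $L^p$ are complex, as is usual in spectral theory, while $C(X)$ is real as in \cite{BS}. For a family $f$ in $L^p$, we let $V_p(f)$ be the smallest closed subspace of $L^p$ which contains $f$ and is invariant under $U^{\pm1}$. A generating family in a smaller space of the scale also generates the larger ones, so $\M_p$ is nondecreasing in $p\in[1,\infty]$.

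For a bounded Borel function $\varphi$ on $\T$, the operator $\varphi(U)$ on $L^2$ is given by the spectral theorem, with $e(n\,\cdot)(U)=U^n$. It has norm at most $\|\varphi\|_\infty$, and $\varphi(U)f\in V_2(f)$. If $\varphi$ is smooth, then $\varphi(U)=\sum_n\hat\varphi(n)U^n$ acts on every $L^p$ and preserves each $V_p(f)$.

We use the Marcinkiewicz--Zygmund inequality: for $t>1$ and independent centered random variables $Z_1,\dots,Z_M$,
\begin{equation}\label{MZ}
\Big\|\sum_cZ_c\Big\|_t\le K_t\Big\|\Big(\sum_c|Z_c|^2\Big)^{1/2}\Big\|_t\le K_t\,M^{1/\min(t,2)}\max_c\|Z_c\|_t .
\end{equation}

\subsection{A criterion for cyclicity}
Let $\mathcal G_p$ be the set of $F\in L^p$ such that $F\in V_p(f)$ for a residual set of $f\in L^p$. Countable intersections of residual sets are residual. Hence $\mathcal G_p$ is a closed subspace, and by separability $\M_p=1$ as soon as $\mathcal G_p=L^p$. The second item below is modelled on the hypercyclicity criterion \cite{GS}.

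\begin{lem}\label{crit}
Let $(X,T,\mu)$ be ergodic and let $1\le p<2$.
\begin{enumerate}
\item Every eigenfunction belongs to $\mathcal G_p$.
\item Let $s_n\in L^2$ satisfy $\|s_n\|_p\to0$, and let $\varphi_n$ be uniformly bounded Borel functions on $\T$. If $\varphi_n(U)s_n$ converges weakly in $L^2$ to $F$, then $F\in\mathcal G_p$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $Uh=e(\theta)h$ with $|h|=1$. For $f\in L^p$, the averages $\frac1N\sum_{n<N}e(-n\theta)U^nf$ converge in $L^p$ to $\langle f,h\rangle h$. The condition $\langle f,h\rangle\neq0$ is open and dense.

(2) Put $F_n=\varphi_n(U)s_n$. For $k\ge1$ the set
$$O_k=\{f\in L^p:\ \dist_p(F_n,V_p(f))<1/k\text{ for some }n\ge k\}$$
is open. Let us show that it is dense. Take $f\in L^2$ and positive numbers $\lambda_n\to0$ with $\|s_n\|_p/\lambda_n\to0$. Then $f_n=f+s_n/\lambda_n$ tends to $f$ in $L^p$, and $V_p(f_n)$ contains
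$$\lambda_n\varphi_n(U)f_n=F_n+\lambda_n\varphi_n(U)f.$$
The last term tends to $0$ in $L^2$, so $f_n\in O_k$ for large $n$. Finally, if $f\in\bigcap_kO_k$, then $F$ is a weak limit in $L^p$ of elements of the weakly closed space $V_p(f)$.
\end{proof}

\subsection{A lower bound}
The next lemma is a duality argument in the spirit of Iwanik's work \cite{Iw1,Iw2}.

\begin{lem}\label{lower}
Let $1<p\le2$ and $1/p+1/q=1$. Suppose that $Y^1,\dots,Y^k\in L^q$ have the same nonzero spectral measure $\sigma$, that the spaces $V_2(Y^j)$ are pairwise orthogonal, and that
$$\|P(U)Y^j\|_q\le C\|P\|_\infty$$
for all $j$ and all trigonometric polynomials $P$. Then $\M_p(\mu)\ge k$.
\end{lem}

\begin{proof}
For $f\in L^2$, let $\Psi_jf\in L^2(\sigma)$ represent the orthogonal projection of $f$ on $V_2(Y^j)\simeq L^2(\sigma)$. We have $\int\Psi_jf\cdot\overline P\,d\sigma=\langle f,P(U)Y^j\rangle$, hence $\|\Psi_jf\|_{L^1(\sigma)}\le C\|f\|_p$. So $\Psi=(\Psi_j)_j$ extends to a bounded operator $L^p\to L^1(\sigma;\C^k)$ with $\Psi Uf(\theta)=e(\theta)\Psi f(\theta)$.

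If $f_1,\dots,f_m$ generate $L^p$, then for each $f$ the vector $\Psi f(\theta)$ lies in the span of $\Psi f_1(\theta),\dots,\Psi f_m(\theta)$ for $\sigma$-almost every $\theta$. The vectors $\Psi Y^j(\theta)$ form the canonical basis of $\C^k$. Therefore $m\ge k$.
\end{proof}

\subsection{Exponents larger than two}
We need the Banach space version of Baxter's lemma \cite[Lemma 4.1]{BS}. We include the argument for complex scalars.

\begin{lem}\label{baxter}
Suppose that for every finite set $\mathcal F\subset L^p$ and every $\epsilon>0$ there is $f\in(L^p)^m$ with $\dist_p(g,V_p(f))<\epsilon$ for all $g\in\mathcal F$. Then $\M_p\le m$.
\end{lem}

\begin{proof}
By Baire's theorem it suffices to show that each open set $O=\{f\in(L^p)^m:\dist_p(g,V_p(f))<\epsilon\}$ is dense. Given $h\in(L^p)^m$, the hypothesis provides $f\in O$ and an $m\times m$ matrix $Q$ of trigonometric polynomials with $Q(U)f$ as close to $h$ as we wish. The eigenvalues of the matrices $Q(\theta)$, $\theta\in\T$, form a semialgebraic subset of $\C$ of dimension at most one. After adding a small multiple of the identity, we may thus assume that $Q(\theta)$ is invertible for all $\theta$. Then $Q^{-1}$ is smooth, so $V_p(Q(U)f)=V_p(f)$ and $Q(U)f\in O$.
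\end{proof}

\begin{prop}\label{large}
For every ergodic system and every $2\le p<\infty$, we have $\M_p(\mu)=\M_2(\mu)$.
\end{prop}

\begin{proof}
We may assume that $m=\M_2(\mu)$ is finite. Fix bounded functions $g_1,\dots,g_r$ and $\epsilon>0$.

We start with a square function estimate, obtained as in the case of equal intervals of the Littlewood--Paley inequality (see \cite{RdF}). Let $\chi$ be smooth, supported in $[-1,1]$, with $\sum_{b\in\Z}\chi(\cdot-b)=1$. For $N$ a large multiple of $5$ and $a\in\Z/N\Z$, put $\chi_a(\theta)=\sum_{b\equiv a}\chi(N\theta-b)$. Then $\hat\chi_a(n)=N^{-1}\hat\chi(n/N)e(-an/N)$. For bounded $h$, Parseval's identity on $\Z/N\Z$ and the Cauchy--Schwarz inequality give
$$(S_Nh)^2:=\sum_a|\chi_a(U)h|^2=\frac1N\sum_a\Big|\sum_{n\equiv a}\hat\chi(n/N)U^nh\Big|^2\le\frac CN\sum_{n\in\Z}|\hat\chi(n/N)|\,U^n|h|^2 .$$
By the mean ergodic theorem, $\limsup_N\|S_Nh\|_p\le C'\|h\|_2$.

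Let $0<c<1/r$. Let $(\ell_a)_{a\in\Z/N\Z}$ be independent labels, equal to each of $1,\dots,r$ with probability $c$ and to $0$ otherwise. For $0\le j\le r$, let $\eta^j_a$ be the indicator of the event
$$\{\ell_a=j\text{ and }\ell_{a\pm1}=\ell_{a\pm2}=0\},$$
divided by the probability of this event. The functions $\psi_j=\sum_a\eta^j_a\chi_a$, $0\le j\le r$, have disjoint supports. For fixed $j$, the variables $\eta^j_a$ are independent along each residue class modulo $5$. The first inequality in \eqref{MZ} and Minkowski's inequality therefore yield
\begin{equation}\label{rand}
\limsup_N\ \E\,\|\psi_j(U)h-h\|_p\le\kappa_j\|h\|_2,\qquad \kappa_j:=C_p\big(\E|\eta_0^j-1|^p\big)^{1/p}.
\end{equation}
Note that $\kappa_0\to0$ as $c\to0$. We fix $c$ with $\kappa_0(1+\|g_j\|_2)<\epsilon$ for all $j$.

Next choose bounded functions $f_1,\dots,f_m$, and finite linear combinations $u_j$ of their translates, such that $d_j=g_j-u_j$ satisfies $\|d_j\|_2<\min(1,\epsilon/\kappa_j)$. By \eqref{rand}, for some $N$ and some choice of labels we have
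$$\|\psi_0(U)u_j+\psi_j(U)d_j-g_j\|_p<2r\epsilon\qquad(1\le j\le r).$$
Put $f_1'=\psi_0(U)f_1+\sum_{j\ge1}\psi_j(U)d_j$ and $f_i'=\psi_0(U)f_i$ for $i>1$. Applying smooth cutoffs which separate the supports, we see that $V_p(f_1',\dots,f_m')$ contains all the functions $\psi_0(U)f_i$ and $\psi_j(U)d_j$. So it comes within $2r\epsilon$ of each $g_j$, and Lemma \ref{baxter} applies.
\end{proof}

\section{Examples of systems which are cyclic in $L^p$}

\subsection{The skew shift}
The idea is to cancel the quadratic phase along an orbit of $U$. This turns a character into a Dirichlet kernel, which is small in $L^p$ for $p<2$. A related threshold at $p=2$ was found by Malykhin for the widths of the Walsh system \cite{Mal}.

\begin{proof}[Proof of Theorem B]
The characters $e(ax)$ are eigenfunctions. For $F=e(ax+by)$ with $b\ne0$ we have
$$U^nF=c_n\,e(nbx)F,\qquad c_n=e\big(an\alpha+b\alpha n(n-1)/2\big).$$
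So these characters span a countable Lebesgue component, and $\M_p=\infty$ for $p\ge2$.

Let $p<2$. By Lemma \ref{crit}(1), it is enough to show that each such $F$ lies in $\mathcal G_p$. Put
$$Q_N(\theta)=\frac1{\sqrt N}\sum_{n=0}^{N-1}\overline{c_n}\,e(n\theta),\qquad s_N=Q_N(U)F=\frac F{\sqrt N}\sum_{n=0}^{N-1}e(nbx).$$
Then $\|s_N\|_p\to0$. The function $|Q_N|^2$ has mean $1$ and degree less than $N$. For $h\neq0$, its $h$-th Fourier coefficient is a geometric sum of modulus at most $(2N\|hb\alpha\|)^{-1}$, where $\|\cdot\|$ is the distance to $\Z$.

Let $N$ run through the denominators of the convergents of $b\alpha$. The points $hb\alpha$, $0\le h<N$, are then $1/(2N)$-separated in $\T$. Hence $|Q_N|^2$ is bounded in $L^2(\T)$, and it converges weakly to $1$.

Fix $K>0$ and put $\varphi_N=\overline{Q_N}\,\mathbf 1_{\{|Q_N|\le K\}}$. Along a subsequence, $\varphi_NQ_N$ converges weakly to a function $\psi_K$ with $0\le\psi_K\le1$ and
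$$\int(1-\psi_K)\le K^{-2}\sup_N\|Q_N\|_4^4 .$$
The spectral measure of $F$ is Lebesgue measure, so $\varphi_N(U)s_N\to\psi_K(U)F$ weakly. By Lemma \ref{crit}(2), $\psi_K(U)F\in\mathcal G_p$. Letting $K\to\infty$, we get $F\in\mathcal G_p$.
\end{proof}

\begin{cor}\label{notspec}
There are two spectrally isomorphic ergodic systems such that, for every $1<p<2$, one has $\M_p=1$ and the other has $\M_p=\infty$.
\end{cor}

\begin{proof}
The skew shift is spectrally isomorphic to the product of the rotation by $\alpha$ with a Bernoulli shift. This product has positive entropy, so $\M_p=\infty$ for all $p>1$ by \cite{Iw2}.
\end{proof}

\subsection{Systems of finite rank}
A system has finite rank if, for some $r$, there is a sequence of families of $r$ disjoint Rokhlin towers such that every $F\in L^1$ is a limit of linear combinations of the indicators of their levels \cite{Fer}. Ergodic interval exchanges and primitive substitutions are examples. Every finite spectral multiplicity occurs in this class \cite{KwL}.

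\begin{prop}\label{rank}
Every ergodic system of finite rank is cyclic in $L^1$.
\end{prop}

\begin{proof}
We may assume that $\mu$ is nonatomic. Let $\tau_n$ be the tower of largest measure at step $n$, with base $B_n$ and height $h_n$. Along a subsequence $\mu(\tau_n)\to c>0$. As $\mu$ has no atom, $\mu(B_n)\to0$ and $h_n\to\infty$. The sets $\tau_n$ are asymptotically invariant, so $\mathbf 1_{\tau_n}\to c$ weakly.

Conditioning on the Kronecker factor and using Lemma \ref{crit}(1), it suffices to show that $\mathcal G_1$ contains each bounded $F$ orthogonal to the eigenfunctions. Let $a_j$ be the mean of $F$ on $T^jB_n$, and put $P_n(\theta)=\sum_{j<h_n}a_je(-j\theta)$. Then $P_n(U)\mathbf 1_{B_n}-F\mathbf 1_{\tau_n}\to0$ in $L^2$, so $P_n(U)\mathbf 1_{B_n}\to cF$ weakly.

By the uniform Wiener--Wintner theorem \cite{Bou2}, the functions
$$W_n=\sup_\theta\Big|\frac1{h_n}\sum_{j<h_n}e(-j\theta)F\circ T^j\Big|$$
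tend to $0$ in $L^1$. Moreover $|W_n\circ T^j-W_n|\le2j\|F\|_\infty/h_n$. Averaging over the levels $0\le j<\delta h_n$, we get for every $0<\delta<1$
$$\mu(B_n)\|P_n\|_\infty\le h_n\int_{B_n}W_n\,d\mu\le\delta^{-1}\|W_n\|_1+2\delta\|F\|_\infty .$$
Thus $s_n=\|P_n\|_\infty\mathbf 1_{B_n}$ tends to $0$ in $L^1$. We apply Lemma \ref{crit}(2) with $\varphi_n=P_n/\|P_n\|_\infty$ (and $\varphi_n=0$ if $P_n=0$).
\end{proof}

\begin{ques}
Is every ergodic system of finite spectral multiplicity cyclic in $L^p$ for all $p<2$?
\end{ques}

\section{Systems with a prescribed critical exponent}

\begin{thm}\label{threshold}
Let $I=[1,a)$ with $1<a\le2$, or $I=[1,a]$ with $1\le a<2$. There is an ergodic system with $\M_p=1$ for $p\in I$ and $\M_p=\infty$ for $p\in[1,\infty)\setminus I$.
\end{thm}

Fix sequences $1<r_n<p_n<2$ tending to $a$, with $p_n<a$ in the first case and $r_n>a$ in the second. Each $p\in I$ satisfies $p\le r_n$ for large $n$, and each $p\notin I$ satisfies $p\ge p_n$ for large $n$. Let $q_n>2$ be the exponent conjugate to $p_n$.

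We use the following result of Bourgain.

\begin{thm}[\cite{Bou}]\label{bourgain}
For every $q>2$ there is $C(q)\geq1$ such that, for all $N$, some set $\Lambda\subset\{1,\dots,N\}$ with $\sharp\Lambda\ge N^{2/q}$ satisfies
$$\Big\|\sum_{\lambda\in\Lambda}b_\lambda e(\lambda\,\cdot)\Big\|_{L^q(\T)}\le C(q)\Big(\sum_\lambda|b_\lambda|^2\Big)^{1/2}$$
for all complex coefficients $b_\lambda$.
\end{thm}

Given an integer $N_n$, take such a set $\Lambda$ for $q=q_n$ and $N=N_n$. Put
$$\Gamma_n=\Lambda\cup(-\Lambda),\qquad \xi_n=(\sharp\Gamma_n)^{-1/2}\sum_{\lambda\in\Gamma_n}e(\lambda\,\cdot),\qquad C_n=2C(q_n).$$
The function $\xi_n$ is real and centered, with $\|\xi_n\|_2=1$. By Minkowski's inequality, for coefficients $b_\lambda$ in any Hilbert space $H$,
\begin{equation}\label{lambdaq}
\Big\|\sum_{\lambda\in\Gamma_n}e(\lambda\,\cdot)b_\lambda\Big\|_{L^{q_n}(\T;H)}\le C_n\Big(\sum_\lambda\|b_\lambda\|^2\Big)^{1/2}.
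\end{equation}
In particular $\|\xi_n\|_{q_n}\le C_n$, whatever the value of $N_n$.

\subsection{The approximating systems}
The parameters of step $n$ are two integers $M_n,N_n$ and a vector $\alpha_n=(\alpha_{n,c})_c\in\T^{M_n}$. We always require that $1$ and all the $\alpha_{m,c}$ be rationally independent. Put $W_0=\N$ and $W_n=W_{n-1}\times\{1,\dots,M_n\}$. Let
$$X_n=\T^{M_1}\times\dots\times\T^{M_n}\times\R^{W_n},$$
with Haar measure on the coordinates $x_{m,c}$ and the standard Gaussian product measure on the coordinates $g_w$. Let $T_n$ add $\alpha_{m,c}$ to each $x_{m,c}$ and fix each $g_w$, and let $U_n$ be its Koopman operator.

Define $\pi_n:X_n\to X_{n-1}$ by keeping the $x_{m,c}$ with $m<n$ and by setting, for $w\in W_{n-1}$,
\begin{equation}\label{gw}
g_w=(M_n\rho_n)^{-1/2}\sum_{c=1}^{M_n}\xi_n(x_{n,c})\,g_{w,c},\qquad\text{where }\ \rho_n=\frac1{M_n}\sum_{c=1}^{M_n}\xi_n(x_{n,c})^2 .
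\end{equation}
Conditionally on the torus coordinates, the $g_w$ are independent standard Gaussian variables. So $\pi_n$ preserves the measure, and we regard $L^2(X_{n-1})$ as a subspace of $L^2(X_n)$.

Let $(X,\mu)$ be the inverse limit of the probability spaces $X_n$, and let $x$ denote the collection of all torus coordinates. For each $n$, the family $(g_w)_{w\in W_n}$ is independent of $x$. For $F\in L^2(X)$ we put $F^\circ=F-\E(F\mid x)$.

The map $\pi_n$ would be equivariant if $\alpha_n$ were $0$. Since translations are strongly continuous on $L^2(X_n)$, we have, with $M_n$ and $N_n$ fixed,
\begin{equation}\label{close}
P(U_n)F\longrightarrow P(U_{n-1})F\quad\text{as }\alpha_n\to0
\end{equation}
for all $F\in L^2(X_{n-1})$ and all trigonometric polynomials $P$.

The next lemma produces the functions $s_n$ of Lemma \ref{crit}. The product in its proof is the one used by McLeish for the central limit theorem \cite{McL}.

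\begin{lem}\label{spike}
Suppose that $(X_{n-1},T_{n-1})$ has been built, and let $F\in L^2(X_{n-1})$ and $\epsilon>0$. If $M_n$ is large enough, and $N_n$ is then large enough, there is $s\in L^2(X_n)$ with $\|s\|_{r_n}<\epsilon$ and the following property. For every admissible $\alpha_n$, some trigonometric polynomial $P$ satisfies
$$\|P\|_\infty\le1\quad\text{and}\quad\|P(U_n)s-F^\circ\|_2<\epsilon .$$
\end{lem}

\begin{proof}
We drop the index $n$ from $M,N,\Gamma,\xi,\rho$ and from $x_{n,c}$. The function $F^\circ$ is approximated in $L^2$ by finite linear combinations of functions
$$\chi\cdot\big(e^{i\tau\cdot g}-e^{-|\tau|^2/2}\big),$$
where $\chi$ is a character of the torus coordinates of $X_{n-1}$ and $\tau\in\R^{W_{n-1}}$ has finite support. For such a $\tau$ put
$$y_c=M^{-1/2}\xi(x_c)\sum_w\tau_wg_{w,c},\qquad \Pi=e^{-|\tau|^2/2}\prod_{c=1}^M(1+iy_c).$$
We claim that $\|\Pi-e^{i\tau\cdot g}\|_2\to0$ as $M\to\infty$, uniformly in $N$.

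By \eqref{gw}, $\tau\cdot g=\rho^{-1/2}\sum_cy_c$. The variables $\sqrt M\,y_c$ are independent and centered, with variance $|\tau|^2$, and they are bounded in $L^{q_n}$ uniformly in $N$. By \eqref{MZ} with $t=q_n/2$ and by Markov's inequality,
$$\rho\to1,\qquad\sum_cy_c^2\to|\tau|^2,\qquad\max_c|y_c|\to0$$
in probability, uniformly in $N$. Since $\log(1+iy)=iy+y^2/2+O(|y|^3)$, it follows that $\Pi e^{-i\tau\cdot g}\to1$ in probability. Moreover
$$\|\Pi\|_2^2=e^{-|\tau|^2}(1+|\tau|^2/M)^M\le1 .$$
So $\E(\Pi e^{-i\tau\cdot g})\to1$ by uniform integrability, and the claim follows by expanding the square.

We fix $M$ large and expand the products. The constant term of $\Pi$ cancels $e^{-|\tau|^2/2}$. Hence, for every $N$, the function $F^\circ$ is within $\epsilon/2$ of a finite sum
$$K=\sum_\iota\chi_\iota\,h_\iota\prod_{c\in J_\iota}\xi(x_c).$$
Here $\chi_\iota$ is a character as above, $h_\iota$ is a polynomial in the Gaussian coordinates of $X_n$, and $J_\iota\subset\{1,\dots,M\}$ is nonempty. These data do not depend on $N$.

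Define $s$ by replacing, in each term, the factor $\xi(x_c)$ with $c=\min J_\iota$ by $D(x_c)$, where
$$D=(\sharp\Gamma)^{-1/2}\sum_{0<|\lambda|\le N}e(\lambda\,\cdot).$$
We have
$$\|D\|_{r_n}=O\big(N^{1-1/r_n-1/q_n}\big)=O\big(N^{1/p_n-1/r_n}\big),$$
which tends to $0$ as $N\to\infty$. By independence, $\|s\|_{r_n}\le\|D\|_{r_n}\sum_\iota\|h_\iota\|_{r_n}<\epsilon$ for large $N$.

Now $s$ is a finite sum of characters of the torus coordinates of $X_n$, with coefficients depending only on the Gaussian coordinates. Each term is an eigenfunction of $U_n$, and distinct characters have distinct eigenvalues. The function $K$ is the sum of those terms whose exponents in $x_1,\dots,x_M$ all belong to $\Gamma\cup\{0\}$. Therefore $K=\varphi(U_n)s$ for some continuous $\varphi:\T\to[0,1]$. We take for $P$ a Fej\'er mean of $\varphi$ of high order.
\end{proof}

\subsection{The limit system}
Once $X_m$ is built, we fix a dense sequence $(F_{m,i})_{i\ge0}$ in $L^2(X_m)$. Let $\mathcal F_n=\{F_{m,i}:m,i<n\}\subset L^2(X_{n-1})$. The parameters of step $n$ are chosen in the following order.
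\begin{enumerate}
\item We take $M_n\ge(2^nC_n^2)^n$, large enough for Lemma \ref{spike} with $\epsilon=2^{-n}$ and all $F\in\mathcal F_n$. We also require $\E|\rho_n-1|\le4^{-n}$ for every value of $N_n$, which is possible by \eqref{MZ}.
\item We take $N_n$ large enough for the same applications of Lemma \ref{spike}, and we call $s_{n,F}$ the resulting functions.
\item Using \eqref{close}, we take $\alpha_n$ so small that $\|P(U_n)h-P(U_{n-1})h\|_2\le2^{-n}$ for the following finitely many pairs $(P,h)$: the pairs $(e(\pm\,\cdot),F)$ with $F\in\mathcal F_n$, and the pairs $(P_{m,F},s_{m,F})$ with $m<n$ and $F\in\mathcal F_m$. We then call $P_{n,F}$ the polynomials given by Lemma \ref{spike}.
\end{enumerate}

Let $E_n$ be the conditional expectation onto $L^2(X_n)$. By (3), the contractions $U_nE_n$ and their adjoints $U_n^{-1}E_n$ converge strongly on $L^2(X)$, and both limits are isometries. So $U=\lim U_nE_n$ is unitary. It is multiplicative on bounded functions, hence it is the Koopman operator of an automorphism $T$ of $(X,\mu)$. This automorphism acts on $x$ as an ergodic rotation. By (3) again,
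\begin{equation}\label{limit}
\|s_{n,F}\|_{r_n}\le2^{-n},\qquad\|P_{n,F}(U)s_{n,F}-F^\circ\|_2\le2^{1-n}\qquad(F\in\mathcal F_n).
\end{equation}

\begin{lem}\label{cyc}
The system $(X,T,\mu)$ is ergodic, and $\M_p(\mu)=1$ for all $p\in I$.
\end{lem}

\begin{proof}
Let $h$ be bounded and invariant, and let $F\in\bigcup_n\mathcal F_n$. By \eqref{limit},
$$\langle F^\circ,h\rangle=\lim_nP_{n,F}(0)\langle s_{n,F},h\rangle=0.$$
These functions $F$ are dense in $L^2(X)$. So $h$ is a function of $x$, hence constant.

Let $p\in I$. By \eqref{limit} and Lemma \ref{crit}(2), $F^\circ\in\mathcal G_p$ for the same functions $F$. The characters of $x$ are eigenfunctions, so they belong to $\mathcal G_p$ as well. Therefore $\mathcal G_p=L^p$.
\end{proof}

\subsection{Infinite multiplicity beyond the critical exponent}
The constant $C_n$ in \eqref{lambdaq} would accumulate from step to step. The next lemma shows that averaging over $M_n$ independent variables removes this loss.

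\begin{lem}\label{tensor}
Let $q>2$ satisfy $q\le q_n$ for all large $n$. There are constants $L_n\ge1$ with $\prod_nL_n<\infty$ and the following property. Let $\Omega$ be a probability space and $H$ a Hilbert space. Let $b_{c,\lambda}$, for $1\le c\le M_n$ and $\lambda\in\Gamma_n$, be elements of $L^q(\Omega;H)$. Then the function
$$B(\omega,x)=\Big((M_n\sharp\Gamma_n)^{-1/2}\sum_{\lambda\in\Gamma_n}e(\lambda x_c)\,b_{c,\lambda}(\omega)\Big)_{1\le c\le M_n}$$
has norm at most $L_n\max_{c,\lambda}\|b_{c,\lambda}\|_q$ in $L^q(\Omega\times\T^{M_n};H^{M_n})$.
\end{lem}

\begin{proof}
We may assume that $\max\|b_{c,\lambda}\|_q=1$. The triangle inequality gives the bound $(\sharp\Gamma_n)^{1/2}$, so only large $n$ matter. Put $t=q/2$ and
$$Z_c=\frac1{\sharp\Gamma_n}\Big\|\sum_\lambda e(\lambda x_c)b_{c,\lambda}(\omega)\Big\|^2,\qquad m_c=\frac1{\sharp\Gamma_n}\sum_\lambda\|b_{c,\lambda}(\omega)\|^2 .$$
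Then $\|m_c\|_t\le1$, and $\|Z_c\|_t\le C_n^2$ by \eqref{lambdaq}. Given $\omega$, the variables $Z_c-m_c$ are independent and centered. We apply the first inequality of \eqref{MZ} for fixed $\omega$, integrate in $\omega$, and then apply the second one. This gives
$$\|B\|_q^2=\Big\|\frac1{M_n}\sum_cZ_c\Big\|_t\le1+2K_tC_n^2\,M_n^{-1+1/\min(t,2)} .$$
Since $M_n\ge(2^nC_n^2)^n$, the right side is at most $1+2K_t2^{-n}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
In view of Lemma \ref{cyc}, it remains to treat $p\notin I$. By monotonicity we may assume $1<p\le2$. For $j\in W_0$, put
$$Y^j_n=\sum_{\mathbf c=(c_1,\dots,c_n)}\Big(\prod_{m=1}^nM_m^{-1/2}\xi_m(x_{m,c_m})\Big)g_{j,\mathbf c}\ \in L^2(X_n).$$
By \eqref{gw}, $Y_n^j=\rho_n^{1/2}Y^j_{n-1}$, and $\rho_n$ is independent of $Y_{n-1}^j$. So $\|Y_n^j\|_2=1$ and
$$\|Y_n^j-Y_{n-1}^j\|_2^2=\E(\rho_n^{1/2}-1)^2\le\E|\rho_n-1|\le4^{-n}.$$
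Let $Y^j$ be the limit of $Y^j_n$, a unit vector of $L^2$. For every trigonometric polynomial $P$, the function $P(U)Y^j$ is the limit in $L^2$ of
$$P(U_n)Y_n^j=\sum_{\mathbf c}A_{\mathbf c}(x)\,g_{j,\mathbf c},$$
where
$$A_{\mathbf c}(x)=\sum_{\lambda\in\Gamma_1\times\dots\times\Gamma_n}P\Big(\sum_m\lambda_m\alpha_{m,c_m}\Big)\prod_{m=1}^n(M_m\sharp\Gamma_m)^{-1/2}e(\lambda_mx_{m,c_m}).$$
The coefficients $A_{\mathbf c}$ do not depend on $j$. Hence the $Y^j$ have the same spectral measure and pairwise orthogonal cyclic spaces. In particular $\M_2(\mu)=\infty$.

Now let $p<2$, with conjugate exponent $q$. We have $2<q\le q_n$ for large $n$. Apply Lemma \ref{tensor} successively in the variables of steps $1,2,\dots,n$, starting from the constants $P(\sum_m\lambda_m\alpha_{m,c_m})$. At step $m$ we use $\Omega=\T^{M_1}\times\dots\times\T^{M_{m-1}}$ and $H=\C^{M_1\cdots M_{m-1}}$, the indices $(c_l,\lambda_l)_{l>m}$ being fixed. We obtain
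$$\Big\|\Big(\sum_{\mathbf c}|A_{\mathbf c}|^2\Big)^{1/2}\Big\|_q\le L_1\cdots L_n\,\|P\|_\infty .$$
Given $x$, the variable $P(U_n)Y_n^j$ is Gaussian with second moment $\sum_{\mathbf c}|A_{\mathbf c}(x)|^2$. By Fatou's lemma, $\|P(U)Y^j\|_q\le C\|P\|_\infty$ with $C$ independent of $P$ and $j$. Lemma \ref{lower} gives $\M_p(\mu)=\infty$.
\end{proof}

\begin{ques}
Which nondecreasing functions on $[1,2]$ are of the form $p\mapsto\M_p(\mu)$?
\end{ques}

\section{Strictly ergodic models of infinite topological multiplicity}

\subsection{Linear relations carried by sparse sets}
If $k$ functions are combinations of the translates of $k-1$ others, they satisfy a linear relation along every orbit. We show that such a relation can always be found with most of its weight on a set taken from a fixed sparse family. The proof combines the pigeonhole argument of Hilbert's cube lemma with Kakutani's estimate for singular product measures. We write $|\cdot|$ for the Euclidean norm on $\C^k$.

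\begin{lem}\label{sparse}
For each $k\ge2$ there is a countable family $\mathcal A$ of finite sets of nonnegative integers with the following properties.
\begin{enumerate}
\item Let $\delta(M)$ be the supremum of $\sharp(A\cap J)/M$ over $A\in\mathcal A$ and over intervals $J$ of $M$ integers. Then $\delta(M)\to0$ as $M\to\infty$.
\item For every $k\times(k-1)$ matrix $P$ of trigonometric polynomials, there are $A\in\mathcal A$ and a nonzero sequence of row vectors $\nu\in\ell^1(\Z;\C^k)$ such that
$$\Big(\sum_n\nu(n)e(n\theta)\Big)P(\theta)=0\ \text{ for all }\theta,\qquad\sum_{n\notin A}|\nu(n)|\le\frac1{10}\|\nu\|_1 .$$
\end{enumerate}
\end{lem}

\begin{proof}
\emph{The family $\mathcal A$.} The function $b(\theta)=\frac\pi4|1+e(\theta)|$ has mean $1$ and is not constant. So $\int b^{1/2}<\kappa$ for some $\kappa<1$. Fix $j_0\ge1$ with $\sum_{j\ge j_0}2\kappa^{j/2}\le1/100$, and put $\eta_j=4^{-j}/200$. Cover the product of $2^{j-1}$ unit spheres of $\C^k$ by $D_j$ closed sets of diameter at most $\eta_j$.

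Put $K_0=1$ and choose odd primes $K_j\ge2D_jK_{j-1}^2$. We take $K_j$ so large that, on every coset of $K_j^{-1}\Z/\Z$, the mean of $b$ is within $2^{-j}/10$ of $1$ and the mean of $b^{1/2}$ is at most $\kappa$. Let $Q_j=K_0K_1\cdots K_j$.

Consider $R\ge j_0$ and frequencies $t_j=d_j/Q_j$ with $1\le d_j<K_j$, for $1\le j\le R$. Put $B_j(n)=\prod_{i\le j}b(nt_i)$ and
$$A(t_1,\dots,t_R)=\{0\le n<Q_R:\ B_j(n)\ge\kappa^{-j}\text{ for all }j_0\le j\le R\}.$$
Let $\mathcal A$ be the family of all these sets.

Let $n$ be uniformly distributed in $[0,Q_R)$. Given $n$ modulo $Q_{j-1}$, the point $nt_j$ is uniformly distributed on a coset of $K_j^{-1}\Z/\Z$. Successive conditioning gives, for $0\le j\le R$,
\begin{equation}\label{means}
\frac12\le\E\Big(\prod_{j<i\le R}b(nt_i)\ \Big|\ n\bmod Q_j\Big)\le2,\qquad\E B_j\le2,\qquad\E B_j^{1/2}\le\kappa^j .
\end{equation}

\emph{Proof of (1).} Let $j\ge j_0$ and $M\ge Q_j$. If $j\le R$, the set $A(t_1,\dots,t_R)$ is contained in a $Q_j$-periodic set of density at most $2\kappa^j$, by Markov's inequality. If $j>R$, it has at most $Q_{j-1}\le M/K_j$ elements. So $\delta(M)\le\max(4\kappa^j,1/K_j)$.

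\emph{Proof of (2).} Over the principal ring $\C[z,z^{-1}]$, the matrix $P$ has a nonzero left kernel, which contains a vector with coprime entries. This vector does not vanish on the circle. After normalization we get a smooth map $u:\T\to\C^k$ with $|u|=1$ and $uP=0$.

For $\varepsilon\in\{0,1\}^j$ write $t_\varepsilon=\sum_i\varepsilon_it_i$. We build frequencies $t_j$ as above and closed sets $\T=E_0\supset E_1\supset\cdots$ with $\mathrm{Leb}(E_j)\ge K_j^{-2}$. Suppose that $E_{j-1}$ and $t_1,\dots,t_{j-1}$ are given. There is a closed set $E\subset E_{j-1}$, of measure at least $K_{j-1}^{-2}/D_j\ge2/K_j$, on which the map $\theta\mapsto(u(\theta+t_\varepsilon))_{\varepsilon\in\{0,1\}^{j-1}}$ oscillates by at most $\eta_j$. The sets $E-d/Q_j$, $0\le d<K_j$, have total measure at least $2$. So two of them meet in measure at least $K_j^{-2}$. This gives $t_j$ such that $E_j=E\cap(E-t_j)$ has the required measure.

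Pick $\theta_0\in\bigcap_jE_j$. For all $j\ge1$ and $\varepsilon\in\{0,1\}^{j-1}$ we have
\begin{equation}\label{cube}
|u(\theta_0+t_\varepsilon+t_j)-u(\theta_0+t_\varepsilon)|\le\eta_j .
\end{equation}

For $R$ large, let $A=A(t_1,\dots,t_R)$. For $\varepsilon\in\{0,1\}^R$ put
$$v_\varepsilon(n)=(\pi/4)^RQ_R^{-1}\mathbf 1_{[0,Q_R)}(n)\,e(-n(\theta_0+t_\varepsilon)),\qquad v=\sum_\varepsilon v_\varepsilon,\qquad\nu=\hat u*v .$$
The Fourier series of $\nu$ is a scalar multiple of $u(\theta)$ at each $\theta$, so it annihilates $P$. On $[0,Q_R)$ we have $|v|=B_R/Q_R$. By \eqref{means}, $\|v\|_1\ge1/2$ and
$$\sum_{n\notin A}|v(n)|\le\sum_{j=j_0}^R2\,\E\big(B_j\mathbf 1_{\{B_j<\kappa^{-j}\}}\big)\le\sum_{j=j_0}^R2\kappa^{-j/2}\,\E B_j^{1/2}\le\frac1{100}.$$
It therefore suffices to show that $\|\nu-u(\theta_0)v\|_1\le1/100$.

A shift by $m$ changes $\mathbf 1_{[0,Q_R)}$ by at most $2|m|$ in $\ell^1$. Hence
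$$\Big\|\nu-\sum_\varepsilon u(\theta_0+t_\varepsilon)v_\varepsilon\Big\|_1\le\frac{2^{R+1}}{Q_R}\sum_m|m|\,|\hat u(m)|,$$
which is less than $1/200$ for large $R$, because $Q_R\ge3^R$. Next, by telescoping,
$$u(\theta_0+t_\varepsilon)-u(\theta_0)=\sum_{j=1}^R\varepsilon_j\,\Delta_j(\varepsilon_1,\dots,\varepsilon_{j-1}),$$
where $|\Delta_j|\le\eta_j$ by \eqref{cube}. Summing first over $\varepsilon_{j+1},\dots,\varepsilon_R$, we get
$$\Big|\sum_\varepsilon\varepsilon_j\Delta_j\,v_\varepsilon(n)\Big|\le2^{j-1}\eta_j\,Q_R^{-1}\prod_{j<i\le R}b(nt_i)\qquad(0\le n<Q_R).$$
By \eqref{means}, this sequence has $\ell^1$ norm at most $2^j\eta_j$. Since $\sum_j2^j\eta_j=1/200$, the proof is complete.
\end{proof}

\subsection{Insertion of sparse patterns}
We now write all possible words on the sets of $\mathcal A$, without changing the measurable dynamics. The resulting factor map is an isomorphic extension in the sense of \cite{DG}.

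\begin{prop}\label{insert}
Let $(Y,S)$ be a strictly ergodic Cantor system and let $k\ge2$. There is a strictly ergodic Cantor system $(X,T)$, with a factor map $X\to Y$ which is a measurable isomorphism, such that every topological extension of $(X,T)$ has topological multiplicity at least $k$.
\end{prop}

\begin{proof}
Let $\mu$ be the invariant measure of $S$. Let $\Sigma$ be a finite subset of the closed unit ball of $\C^k$, containing $0$, such that for every row vector $v$ some $w\in\Sigma$ satisfies $\mathrm{Re}(vw)\ge|v|/2$. Enumerate the family of Lemma \ref{sparse} as $A_1,A_2,\dots$. Choose integers $\ell_j$ with $A_j\subset[0,\ell_j)$ and $\ell_{j+1}\ge2\ell_j$, and put $H_j=2^{j+6}\ell_j$.

\emph{Construction.} We define increasing clopen sets $Z_j\subset Y$ and continuous maps $\phi_j:Y\to\Sigma$ vanishing outside $Z_j$. We start from $Z_0=\emptyset$ and $\phi_0=0$.

At step $j$, take a clopen partition of $Y$ into cells of diameter less than $1/j$, on which $\phi_{j-1}\circ S^n$ and $\mathbf 1_{Z_{j-1}}\circ S^n$ are constant for $|n|\le2\ell_j$. For each cell $C$ and each word $w\in\Sigma^{A_j}$, choose a nonempty clopen set $B_{C,w}\subset C$. We take these sets to be small disjoint neighbourhoods of points in distinct orbits, so that their union $B_j$ has return times at least $H_j$. Put
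$$Z_j=Z_{j-1}\cup\bigcup_{-\ell_j\le n<2\ell_j}S^nB_j .$$
For $y\in B_{C,w}$ and $n\in A_j$ with $S^ny\notin Z_{j-1}$, we set $\phi_j(S^ny)=w(n)$, and we say that step $j$ writes at $S^ny$. Elsewhere we set $\phi_j=\phi_{j-1}$.

No later step writes in $Z_j$, so $\phi_j$ is eventually constant at each point. Let $\phi$ be the limit. Note that $\mu(Z_j)\le\sum_i3\ell_i/H_i<1/10$. Put $\Phi(y)=(y,(\phi(S^ny))_{n\in\Z})$. Let $X$ be the closure of $\Phi(Y)$ in $Y\times\Sigma^\Z$, and let $T$ be the product of $S$ with the shift.

\emph{Unique ergodicity.} Fix $i$ and an orbit segment of length $M$ in $Y$. We count the points of the segment at which some step $j>i$ writes.

Suppose that a step $j$ with $\ell_j\ge M$ writes in the segment. Then the whole segment lies in $Z_j$, so no later step writes in it, and step $j$ uses a single translate of $A_j$. All the steps with $\ell_j\ge M$ together thus write at no more than $\delta(M)M$ points.

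A step with $\ell_j<M$ uses at most $2+M/H_j$ translates of $A_j$, each with at most $\delta(\ell_j)\ell_j$ points. The sum of these $\ell_j$ is at most $2M$. So $\phi\ne\phi_i$ on a proportion at most $\delta(M)+\epsilon_i$ of the segment, where
$$\epsilon_i=2^{-i}+4\sup_{j>i}\delta(\ell_j)\xrightarrow[i\to\infty]{}0 .$$
The set $\{(y,z)\in X:z_0\ne\phi_i(y)\}$ is clopen and $\Phi(Y)$ is dense. Hence every invariant measure on $X$ gives this set mass at most $\epsilon_i$. Letting $i\to\infty$, we get $z_0=\phi(y)$ almost everywhere. So $\Phi_*\mu$ is the only invariant measure, and $X\to Y$ is a measurable isomorphism.

\emph{Minimality.} Let $O\subset X$ be clopen and nonempty. It contains some $\Phi(y)$. Given $m$, for large $j$ we have $\ell_j>m$ and $\phi=\phi_{j-1}$ at the points $S^ny$, $|n|\le m$. Let $C$ be the cell of step $j$ containing $y$, and let $y'\in B_{C,0}$, where $0$ is the zero word. For $|n|\le m$ the point $S^ny'$ lies in $Z_j$, and
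$$\phi(S^ny')=\phi_j(S^ny')=\phi_{j-1}(S^ny')=\phi(S^ny).$$
Thus $\Phi(B_{C,0})\subset O$ when $m$ and $j$ are large. Every orbit of $S$ enters $B_{C,0}$ within a bounded time. So finitely many translates of $O$ cover $\Phi(Y)$, hence $X$. The system $(X,T)$ is therefore minimal, and $X$ is a Cantor set.

\emph{Multiplicity.} Let $(X',T')$ be an extension of $(X,T)$, and let $g:X'\to\C^k$ be the lift of $(y,z)\mapsto z_0$. Suppose that $\M(T')<k$. Then there are $f\in C(X')^{k-1}$ and a matrix $P$ of trigonometric polynomials with $\sup|g-P(U)f|\le1/10$. Take $\nu$ and $A=A_j$ from Lemma \ref{sparse}(2). The sequence $\nu$ annihilates $P(U)f$ along every orbit, so
\begin{equation}\label{small}
\Big|\sum_n\nu(n)\,g(T'^nx)\Big|\le\frac1{10}\|\nu\|_1\qquad\text{for all }x\in X'.
\end{equation}
Since $\mu(Z_{j-1})<1/10$, there is a cell $C$ of step $j$ on which
$$\sum_{n\in A_j}|\nu(n)|\,\mathbf 1_{Z_{j-1}}\circ S^n\le\frac1{10}\|\nu\|_1 .$$
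Choose $w\in\Sigma^{A_j}$ with $\mathrm{Re}(\nu(n)w(n))\ge|\nu(n)|/2$ for all $n\in A_j$. Take $y\in B_{C,w}$ and a lift $x\in X'$ of $\Phi(y)$. Then $g(T'^nx)=w(n)$ on a set of indices carrying at least $8/10$ of $\|\nu\|_1$. Since $|g|\le1$,
$$\mathrm{Re}\sum_n\nu(n)\,g(T'^nx)\ge\Big(\frac4{10}-\frac2{10}\Big)\|\nu\|_1 ,$$
which contradicts \eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem C]
By the Jewett--Krieger theorem \cite{DGS}, the system has a strictly ergodic Cantor model $X_1$. For $k\ge2$, let $X_k\to X_{k-1}$ be given by Proposition \ref{insert}. The inverse limit is strictly ergodic and measurably isomorphic to $X_1$. It is an extension of every $X_k$, so its topological multiplicity is infinite.
\end{proof}

\begin{proof}[Proof of Theorem A]
By monotonicity, a nonempty set $\mathrm{Cyc}(T)$ is an interval starting at $1$. If it contains $2$, it contains $[1,\infty)$ by Proposition \ref{large}. So it belongs to the list.

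Conversely, the intervals $[1,a)$ and $[1,a]$ are realized by Jewett--Krieger models of the systems of Theorem \ref{threshold}. An irrational rotation is cyclic on continuous functions \cite[Proposition 6.1]{BS}, so it realizes $[1,\infty]$. The model of this rotation given by Theorem C realizes $[1,\infty)$.
\end{proof}

\end{document}
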